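\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[totalwidth=14.5cm,totalheight=22cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\K}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Constant curvature foliations of domains of dependence]{Constant curvature foliations\\ of domains of dependence in $AdS_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every admissible sphere $\Lambda$ at infinity of $AdS_{n+1}$, every elliptic equation in the principal curvatures has exactly one weak solution spanning $\Lambda$. If $f$ is uniformly elliptic, and concave or convex when $n\geq3$, the solutions of $f=c$ foliate the domain of dependence of $\Lambda$ smoothly. This extends the constant mean curvature foliation. We then classify, in every dimension, the entire hypersurfaces of constant scalar curvature less than $-n(n-1)$, and prove that they also form foliations. For the $k$-th mean curvature with $k\geq3$, both smoothness and the foliation property fail.
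\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

After the work of Mess \cite{Mess}, space-like surfaces of constant curvature became one of the main links between Anti-de Sitter geometry and Teichm\"uller theory. Foliations by constant mean curvature (CMC) hypersurfaces were first built in spatially compact spacetimes \cite{BBZ,ABBZ}. Without a group action, Bonsante and Schlenker \cite{BoSc} constructed maximal hypersurfaces with given boundary at infinity. Tamburelli \cite{Tam} then proved that the domain of dependence of a quasi-circle in $\partial_\infty AdS_3$ has a unique foliation by CMC surfaces with bounded second fundamental form, and that each leaf gives a quasi-conformal extension. Trebeschi \cite{Tre} extended existence, uniqueness and the foliation to every dimension and every \emph{admissible sphere}, that is, every graph $\Lambda\subset\partial_\infty AdS_{n+1}$ of a $1$-Lipschitz function $\phi:S^{n-1}\to\R$ of oscillation less than $\pi$.

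Less is known about other functions of the principal curvatures $\K=(\K_1,\dots,\K_n)$. Bonsante and Seppi \cite{BoSe} treated the Gauss curvature in $AdS_3$. Entire hypersurfaces of constant scalar curvature in Minkowski space were classified by Bayard and Seppi \cite{BaSe}. The same problem in $AdS_{n+1}$ is the stated motivation of a recent paper of Bayard \cite{Bay26}, which solves the Dirichlet problem on compact domains with strictly convex data.

In this paper we replace the mean curvature by an arbitrary \emph{curvature function}. By this we mean a continuous symmetric $f:\R^n\to\R$, $n\geq2$, which is non-decreasing in each variable and strictly increasing in the direction $(1,\dots,1)$. Throughout, $\Lambda$ is any admissible sphere and $D(\Lambda)$ is its domain of dependence.

\medskip
\noindent{\bf Theorem \ref{thm:weak}.} {\it For every curvature function $f$ and every $c\in\R$, the equation $f(\K)=c$ has a unique weak solution spanning $\Lambda$. As $c$ varies, these solutions sweep out $D(\Lambda)$ monotonically.}

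\medskip
\noindent{\bf Theorem \ref{thm:smooth}.} {\it Suppose that $f$ is smooth and uniformly elliptic and, if $n\geq3$, concave or convex. Then these solutions form a smooth foliation of $D(\Lambda)$ by complete hypersurfaces with bounded second fundamental form.}

\medskip
In $AdS_3$ the leaves again give quasi-conformal extensions (Proposition \ref{prop:qc}). Most of the paper concerns the scalar curvature, which is not uniformly elliptic. For $\theta\in S^{n-1}$ and a unit vector $e\in T_\theta S^{n-1}$, let
\[
l_\theta(e)=\max\{l\in[0,\pi]\ |\ \phi(\exp_\theta(le))=\phi(\theta)-l\}
\]
be the length of the past-directed light-like segment of $\Lambda$ in the direction $e$.

\medskip
\noindent{\bf Theorem \ref{thm:scalar}.} {\it Let $R<-n(n-1)$. The sphere $\Lambda$ bounds an entire space-like hypersurface of scalar curvature $R$ and positive mean curvature if and only if
\begin{equation}\label{eq:crit}\tag{$*$}
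\int_{S^{n-2}}\frac{de}{l_\theta(e)}=+\infty\qquad\text{for every }\theta\in S^{n-1}.
\end{equation}
This hypersurface is unique. For every $\Lambda$, the weak solutions are smooth inside $D(\Lambda)$ and, as $R$ varies, they foliate the part of $D(\Lambda)$ in the past of the weak solution with $R=-n(n-1)$.}

\medskip
The mean curvature of such a hypersurface never vanishes, so up to time reversal this is a complete classification. Condition \eqref{eq:crit} holds whenever $\Lambda$ is acausal. For $n=2$ it excludes the sawteeth of \cite{BoSe}.

The mean and the scalar curvature correspond to the elementary symmetric functions $\sigma_1$ and $\sigma_2$, and one cannot go further. For $3\leq k\leq n$ there is an acausal $\Lambda$ for which the solutions of $\sigma_k=c$, with $c>0$ small, are singular and meet each other (Theorem \ref{thm:counter}).

Trebeschi's theorem is an input: it is the starting point of a continuity method, in the spirit of \cite{SST}. The weak theory combines the viscosity methods of \cite{CIL,HL} with the idea, used in \cite{Tre}, of maximising the distance between two hypersurfaces. Our gradient estimate is of the type of \cite{Bar,Bay06}, and the curvature estimate uses the case distinction of \cite{SUW}.

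The plan for $\sigma_2$ is to separate two solutions and to use their gap as a cut-off function. This is how Li and Wu \cite{LW} recently obtained interior estimates for the Hessian equation $\sigma_2(D^2u)=1$; see also \cite{Moo}. Qiu and Yan used a two-surface comparison for Euclidean scalar curvature (see the account in \cite{QY}). The barrier in Lemma \ref{lm:hopf} is a Lorentzian version of the test function of Guan and Qiu \cite{GQ}, which we apply to the lapse of the foliation.

In Theorem \ref{thm:scalar} we do not claim that the leaves are complete, nor that they depend more than continuously on $R$.

\subsection*{Outline of the paper}
Section \ref{sec:model} contains the background. Section \ref{sec:weak} deals with weak solutions and Section \ref{sec:smooth} with uniformly elliptic equations. In Section \ref{sec:est} we prove a priori estimates, which lead to Theorem \ref{thm:scalar} in Section \ref{sec:scalar}. Section \ref{sec:counter} gives the counterexample for $k\geq3$, and Section \ref{sec:app} two applications.

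\section{Anti-de Sitter space}\label{sec:model}

The standard facts in this section can be found in \cite{BoSc,Tre}.

\subsection*{The conformal model}
We work in the universal cover $AdS_{n+1}=S^n_+\times\R$, where $S^n_+=\{\omega=(\omega_0,\omega')\in S^n\ |\ \omega_0>0\}$, with metric $(g_{S^n}-dt^2)/\omega_0^2$. The spherical distance is denoted by $d$. We represent a point $x=(\omega,t)$ by the vector $(\omega',\cos t,\sin t)/\omega_0$ of the quadric $\pr{X,X}=-1$ in $\R^{n,2}$, and a point at infinity $(\theta,t)$ by the null vector $(\theta,\cos t,\sin t)$. If $y=(\tilde\omega,\tilde t)$, then
\begin{equation}\label{eq:prod}
1+\pr{x,y}=\frac{\cos d(\omega,\tilde\omega)-\cos(\tilde t-t)}{\omega_0\tilde\omega_0}\ .
\end{equation}
We have $y\in I^+(x)$ when $\tilde t-t>d(\omega,\tilde\omega)$, and $y\in J^+(x)$ when $\tilde t-t\geq d(\omega,\tilde\omega)$. Put $\omega^*=(\omega_0,-\omega')$. If $y\in I^+(x)$ and $\tilde t-t<\pi-d(\tilde\omega,\omega^*)$, a time-like geodesic of length $\rho\in(0,\pi)$ joins $x$ to $y$, and $\pr{x,y}=-\cos\rho$.

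An \emph{entire graph} is the graph of a $1$-Lipschitz function $u$ on $\overline{S^n_+}$. It \emph{spans} $\Lambda$ if $u=\phi$ on the equator. Properly embedded space-like hypersurfaces, and complete immersed ones, are entire graphs. The extreme graphs spanning $\Lambda$ are those of
\[
u_-(\omega)=\max_\theta\big(\phi(\theta)-d(\omega,\theta)\big),\qquad u_+(\omega)=\min_\theta\big(\phi(\theta)+d(\omega,\theta)\big),
\]
and $D(\Lambda)=\{u_-<t<u_+\}$. This domain contains every space-like entire graph spanning $\Lambda$. The functions $-\pr{\cdot,\lambda}$, $\lambda\in\Lambda$, are positive on $D(\Lambda)$, and at each point of $\partial D(\Lambda)$ one of them vanishes.

\begin{lemma}\label{lm:pairs}
Let $u,v$ be $1$-Lipschitz, with $v\leq u-\delta$ on the equator for some $\delta>0$. Let $x=(\omega,u(\omega))$ and $y=(\tilde\omega,v(\tilde\omega))\in J^+(x)$. Then $\omega$ and $\tilde\omega$ are at distance at least $\delta/2$ from the equator. If $y\in I^+(x)$, the two points are joined by a time-like geodesic of length less than $\pi$.
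\end{lemma}
\begin{proof}
For every $\theta$ in the equator,
\[
d(\omega,\tilde\omega)\leq v(\tilde\omega)-u(\omega)\leq d(\tilde\omega,\theta)+d(\theta,\omega)-\delta\ .
\]
The triangle inequality gives the first claim. Now choose $\theta$ so that $\tilde\omega$ lies on the arc from $\omega^*$ to $\theta$. As $d(\theta,\omega)=\pi-d(\theta,\omega^*)$, the right-hand side equals $\pi-d(\tilde\omega,\omega^*)-\delta$.
\end{proof}

Taking for $u$ the future light cone of a point $p\in D(\Lambda)$, we see that the \emph{cap} $S\cap J^+(p)$ of a graph $S$ spanning $\Lambda$ is compact, and that $1+\pr{\cdot,p}=1-\cos\rho$ on it, with $0\leq\rho<\pi$.

\subsection*{Space-like hypersurfaces}
Let $S$ be space-like, with metric $g$, future unit normal $\nu$, shape operator $B=d\nu$ and $h=g(B\cdot,\cdot)$. The principal curvatures are $\K_1\geq\dots\geq\K_n$ and $H=\sum\K_i$. The sectional curvatures of the principal planes are $-1-\K_i\K_j$, so the scalar curvature is $-n(n-1)-(H^2-|\K|^2)$. For $p\in\R^{n,2}$,
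\begin{equation}\label{eq:linear}
\begin{gathered}
\nabla^2\pr{x,p}=\pr{x,p}g+\pr{\nu,p}h,\qquad \nabla\pr{\nu,p}=B\nabla\pr{x,p},\\
|\nabla\pr{x,p}|^2=\pr{p,p}+\pr{x,p}^2+\pr{\nu,p}^2 .
\end{gathered}
\end{equation}
Suppose that a smooth symmetric function $F(\K)$ is constant on $S$. In a principal frame $(e_i)$ put $F_i=\partial F/\partial\K_i$, $Lq=\sum F_i\nabla_i\nabla_iq$ and $|\nabla q|_F^2=\sum F_iq_i^2$. By \eqref{eq:linear} and the Codazzi equation,
\begin{equation}\label{eq:L}
\begin{aligned}
L\pr{x,p}&=\pr{x,p}\textstyle\sum F_i+\pr{\nu,p}\sum F_i\K_i,\\
L\pr{\nu,p}&=\pr{x,p}\textstyle\sum F_i\K_i+\pr{\nu,p}\sum F_i\K_i^2 .
\end{aligned}
\end{equation}
Extend $e_1$ from a point by radial parallel transport, so that $h_{11}=h(e_1,e_1)\leq\K_1$ with equality at that point. Viewing $F$ as a function of symmetric matrices, Simons' identity there reads
\begin{equation}\label{eq:simons}
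Lh_{11}=-D^2F(\nabla_1h,\nabla_1h)+Q,
\end{equation}
where
\[
Q=\sum F_j(1+\K_1\K_j)(\K_j-\K_1)=\K_1\sum F_j\K_j^2-(\K_1^2-1)\sum F_j\K_j-\K_1\sum F_j .
\]
Finally, a normal variation $w\nu$ changes $F$ at the rate
\[
\Lin w=Lw-w\sum F_i(1+\K_i^2).
\]

\section{Existence and uniqueness of weak solutions}\label{sec:weak}

\begin{defi}
An entire graph is a \emph{subsolution} of $f=c$ if $f(\K)\geq c$ at the contact point for every smooth space-like hypersurface which touches it locally from the future. It is a \emph{supersolution} if $f(\K)\leq c$ for those which touch it from the past. It is a \emph{weak solution} if it is both.
\end{defi}

Space-like solutions of class $C^2$ are weak solutions. Being space-like is an open condition on test functions. Hence the usual arguments \cite[Sections 4 and 6]{CIL} show that suprema of subsolutions are subsolutions, and that sub- and supersolutions are stable under uniform convergence of the graphs and locally uniform convergence of $f$.

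\begin{teo}\label{thm:weak}
For every curvature function $f$ and every $c\in\R$, there is a unique weak solution $u_c$ of $f=c$ spanning $\Lambda$. It depends continuously on $(f,c,\Lambda)$, is non-decreasing in $f$ and non-increasing in $c$, and tends to $u_\mp$ as $c\to\pm\infty$.
\end{teo}

\begin{prop}[Comparison Principle]\label{prop:comparison}
If $v$ is a subsolution, $u$ is a supersolution and $v\leq u$ on the equator, then $v\leq u$ everywhere.
\end{prop}
\begin{proof}
Suppose not, and replace $v$ by $v-\delta$, with $\delta>0$ so small that $v>u$ still holds somewhere. By Lemma \ref{lm:pairs}, among the pairs with $x$ on the graph of $u$ and $y\in J^+(x)$ on the graph of $v$, the product $\pr{x,y}$ attains a maximum $-\cos\rho$, with $0<\rho<\pi$.

Use the coordinates $(a,t)\mapsto(a,\sqrt{1+|a|^2}\,e^{it})$, $a\in\R^n$. After an isometry, the geodesic joining the maximising pair is $a=0$. Maximality then says that, near $(0,0)$ and with equality there,
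\[
v(a)-u(b)\leq\Psi(a,b):=\arccos\frac{a\cdot b+\cos\rho}{\sqrt{(1+|a|^2)(1+|b|^2)}}\ .
\]
We have $D\Psi(0,0)=0$ and $\Psi(a,a)=\rho-\tan(\rho/2)|a|^2+O(|a|^4)$. The theorem on sums \cite[Theorem 3.2]{CIL} therefore gives symmetric matrices $X<Y$ such that $(0,X)$ is a limit of upper $2$-jets of $v$ at $0$, and $(0,Y)$ is a limit of lower $2$-jets of $u$ at $0$. Nearby jets are space-like, and the shape operator of a graph with zero gradient at $a=0$ is its Hessian. Thus $f(X)\geq c\geq f(Y)$, which contradicts $X<Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
A future-directed light ray contained in the graph of $u_-$ starts at each of its points. So no space-like hypersurface touches it from the future, and $u_-$ is a subsolution. Let $u_c$ be the supremum of all subsolutions spanning $\Lambda$. It is a subsolution spanning $\Lambda$.

Suppose that a space-like $v$ with $f>c$ touches $u_c$ from the past at $\omega$. For small $r,\gamma>0$ and $0<\delta<\gamma r^2/4$, the graph of $\tilde v=v+\delta-\gamma d(\cdot,\omega)^2$ over the ball of radius $r$ is space-like, has $f>c$, and lies below $u_c$ near the boundary of the ball. Then $\max(u_c,\tilde v)$ is a $1$-Lipschitz subsolution exceeding $u_c$ at $\omega$, which is absurd. Hence $u_c$ is a weak solution.

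Uniqueness and monotonicity follow from Proposition \ref{prop:comparison}. Continuity follows from uniqueness, stability and the Arzel\`a--Ascoli theorem.

The limit $u_\infty$ as $c\to+\infty$ is a subsolution for every $c$, so it cannot be touched from the future. If $u_\infty\neq u_-$, take $p\in D(\Lambda)$ strictly below its graph and maximise $\pr{\cdot,p}$ on the cap. The corresponding level set is space-like and touches the graph from the future, a contradiction. The case $c\to-\infty$ is symmetric.
\end{proof}

\section{Existence of a smooth foliation}\label{sec:smooth}

\begin{teo}\label{thm:smooth}
Let $f$ be smooth and symmetric, with $a\leq\partial_if\leq1/a$ for some $a>0$. If $n\geq3$, assume that $f$ is concave or convex. Then the weak solutions of $f=c$ spanning $\Lambda$, for $c\in\R$, are smooth, space-like and complete, have bounded second fundamental form, and form a smooth foliation of $D(\Lambda)$.
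\end{teo}

We say that a smooth space-like entire graph has \emph{bounded geometry} if it is complete and $B$ is bounded with all its covariant derivatives. By \cite[Theorems A and B]{Tre} and the curvature bounds proved there, for every $c$ the sphere $\Lambda$ bounds a hypersurface of bounded geometry with $H=c$.

We also use a standard fact (see \cite{SST}). A space-like entire graph $S$ with $|B|\leq C$ is complete. Moreover, after an isometry taking $(x,\nu(x))$ to a fixed pair, it is the graph over a ball of uniform size of a function with $|du|\leq1/2$ and uniformly bounded $C^2$ norm. H\"older norms on $S$ are taken in these charts.

\begin{lemma}\label{lm:equidistant}
Let $S$ be a smooth space-like entire graph spanning $\Lambda$, with $|B|\leq C$. There is $\delta=\delta(C)>0$ such that the equidistant hypersurfaces $S^r=\{\cos r\,x+\sin r\,\nu\}$, $|r|\leq\delta$, span $\Lambda$. On a compact subset of $AdS_{n+1}$, the normal $\nu$ is bounded in terms of $C$ and $\Lambda$.
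\end{lemma}
\begin{proof}
For small $\delta$ the $S^r$ are complete and space-like, hence entire graphs. They foliate a region with metric $-dr^2+g_r$. So the vertical segment from $S$ to $S^r$ has length at most $\delta$. This length is $|\Delta t|/\omega_0$, and therefore the boundaries agree.

If $x_j$ is bounded and $\nu_j$ diverges, along a sequence of such graphs, then $\cos\delta\,x_j\pm\sin\delta\,\nu_j$ subconverge to two points of $\Lambda$ represented by opposite vectors. Their times differ by at least $\pi$, contradicting admissibility.
\end{proof}

\begin{prop}\label{prop:continuity}
Let $f_\tau$, $\tau\in[0,1]$, be a smooth family of symmetric functions with $\partial_if_\tau>0$ and $f_0=H+\mathrm{const}$, concave if $n\geq3$. Suppose that for some $A$:
\begin{enumerate}[(a)]
\item $Q>0$ whenever $f_\tau(\K)=0$ and $\K_1>A$, where $Q$ is computed with $F=f_\tau$;
\item the set $\{(\tau,\K)\ |\ f_\tau(\K)=0,\ \K_1\leq A\}$ is compact.
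\end{enumerate}
Then the solution of $f_1=0$ spanning $\Lambda$ has bounded geometry and $\K_1\leq A$.
\end{prop}
\begin{proof}
The set of $\tau$ for which the solution $S_\tau$ has bounded geometry contains $0$.

This set is open. On $S_\tau$ the operator $\Lin$ is uniformly elliptic, with bounded smooth coefficients and uniformly negative coefficient of order zero. So $\Lin:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism. It is injective by the Omori--Yau principle, and surjective by exhaustion and Schauder estimates, with constants as barriers. The implicit function theorem solves the nearby equations by small normal graphs over $S_\tau$. These are complete, span $\Lambda$ by Lemma \ref{lm:equidistant}, and have bounded geometry by Schauder estimates.

Next, $\K_1\leq A$ on every such $S_\tau$. Take points where $\K_1$ tends to its supremum, normalise them by isometries, and pass to a local smooth limit, on which the supremum is attained. At the maximum, $\nabla h_{11}=0$ and $Lh_{11}\leq0$. The term $-D^2F(\nabla_1h,\nabla_1h)$ is non-negative if $f_\tau$ is concave. If $n=2$ it vanishes, because $\nabla h_{11}=0$, the Codazzi equation and the differentiated equation give $\nabla_1h=0$. So $Q\leq0$ by \eqref{eq:simons}, and (a) applies.

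By (b), $|B|$ is then bounded independently of $\tau$. The Evans--Krylov estimate, or Nirenberg's if $n=2$ (see \cite[Chapter 17]{GT}), and Schauder estimates bound all derivatives of $B$. By Lemma \ref{lm:equidistant} the normals are locally uniformly bounded. Hence limits of the $S_\tau$ have bounded geometry, and the set is closed.
\end{proof}

The openness argument also shows that a solution of bounded geometry depends smoothly on the parameters of the equation. Its normal velocity is the bounded solution of the linearised equation.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Time reversal replaces $f(\K)$ by $-f(-\K)$, so the convex case reduces to the concave one. Put $f_\tau=(1-\tau)H+\tau(f-c)$. Uniform ellipticity gives (b).

If $f$ is concave, then $\sum F_j\K_j\leq f_\tau(\K)-f_\tau(0)\leq C$ on the zero set. So $Q\geq a\K_1^3-C\K_1^2$ for $\K_1\geq1$. If $n=2$, then $\K_2\to-\infty$ as $\K_1\to+\infty$ on the zero set, so $Q=F_2(1+\K_1\K_2)(\K_2-\K_1)>0$ for large $\K_1$. In both cases (a) holds.

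Thus the solutions have bounded geometry and depend smoothly on $c$. Their normal velocity is $-N$, with $N$ bounded and $\Lin N=-1$. The Omori--Yau principle gives $N>0$, so $\partial_cu_c<0$. By Theorem \ref{thm:weak}, the map $(\omega,c)\mapsto(\omega,u_c(\omega))$ is a diffeomorphism onto $D(\Lambda)$.
\end{proof}

\section{Estimates for the scalar curvature equation}\label{sec:est}

For $c,\e\geq0$ put $\mu_i=\K_i+\e$ and $M=\sum\mu_i$, and consider the concave curvature function
\[
f_{c,\e}(\K)=M-\sqrt{|\mu|^2+c^2}\ .
\]
Let $S_{c,\e}$, the graph of $u_{c,\e}$, be the weak solution of $f_{c,\e}=0$ spanning $\Lambda$. It is continuous in $(c,\e)$. In this section and the next, $S_c=S_{c,0}$ and $u_c=u_{c,0}$. For $c>0$, the equation $f_{c,0}=0$ says that $H>0$ and that the scalar curvature is $-n(n-1)-c^2$. Since $f_{0,0}\leq H$, the graph $S_0$ lies below the maximal hypersurface. Hence
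\begin{equation}\label{eq:order}
u_-\leq u_c\leq u_0<u_+\qquad\text{on }S^n_+ .
\end{equation}
From now on $\e\in(0,1]$, and $c$ ranges in a compact subinterval of $(0,\infty)$. All constants are independent of $\e$ and of $c$ in this interval.

\begin{lemma}\label{lm:approx}
The hypersurface $S_{c,\e}$ has bounded geometry and $\K_1\leq(3+2c^2)/\e$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{prop:continuity} to $f_\tau=M-\tau\sqrt{|\mu|^2+c^2}$, with $A=(3+2c^2)/\e$. On the zero set $M\geq0$, which gives (b). There we also have
\[
\sum\partial_jf_\tau=n-\tau^2\geq1,\qquad \sum\mu_j\partial_jf_\tau=\frac{\tau c^2}{\sqrt{|\mu|^2+c^2}}\ .
\]
If $\K_1>A$, the last quantity is at most $\e/2$. Thus $\sum\K_j\partial_jf_\tau\leq-\frac\e2(n-\tau^2)$, and $Q\geq(n-\tau^2)\big(\frac\e2(\K_1^2-1)-\K_1\big)>0$.
\end{proof}

On $S_{c,\e}$ we define $L$ and $\Lin$ using $F=\frac12(M^2-|\mu|^2)=\frac12c^2$. Then $F_i=M-\mu_i=(M^2-\mu_i^2)/(M+\mu_i)$ and $\F:=\sum F_i=(n-1)M$. We have $M\geq\max(c,|\mu|)$ and
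\begin{equation}\label{eq:F}
\frac{c^2}{2M}\leq F_1\leq\dots\leq F_n\leq2M,\qquad \sum F_i\K_i=c^2-\e\F,\qquad c^2+2\e\F\leq C_0,
\end{equation}
where the constant $C_0$ comes from Lemma \ref{lm:approx}. As in Section \ref{sec:smooth}, the \emph{lapse} $N$ of the family $c\mapsto S_{c,\e}$ satisfies
\begin{equation}\label{eq:lapse}
\Lin N=-c,\qquad N>0,\qquad \partial_cu_{c,\e}=-N/|\pr{\nu,\partial_t}| .
\end{equation}

\begin{lemma}\label{lm:gradient}
The normals of the $S_{c,\e}$ are uniformly bounded on every compact subset of $D(\Lambda)$.
\end{lemma}
\begin{proof}
Let $p\in D(\Lambda)$. On the cap of $p$ put $\eta=1+\pr{x,p}=1-\cos\rho$ and $\psi=\pr{\nu,p}\geq\sin\rho$, so that $|\nabla\eta|\leq\psi$. We claim that $\eta^K\psi\leq C$, with $K=128n^2$. The lemma follows by choosing $p$ at a fixed small height below the given point.

Consider an interior maximum of $\log\psi+K\log\eta$. We may assume $\psi>1$ there, so $\nabla\eta\neq0$. By \eqref{eq:linear}, $\nabla\eta$ is then a principal direction $e_i$, with $\K_i=-K\psi/\eta\leq-4n$. By \eqref{eq:L} and \eqref{eq:F},
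\[
0\geq\sum_{j\neq i}F_j\K_j^2-\frac{F_i\K_i^2}{K}-\frac{K\F}{\eta}-C_0(1+|\K_i|).
\]
Now $M\geq|\mu_i|\geq|\K_i|/2$, hence $\mu_1\geq M/n\geq2$ and $\K_1\geq M/(2n)$. In particular $i\neq1$, so $F_1\geq\mu_i^2/(2M)$. It follows that
\[
F_1\K_1^2\geq\frac{M\K_i^2}{32n^2},\qquad\text{whereas}\qquad\frac{F_i\K_i^2}{K}\leq\frac{M\K_i^2}{64n^2}\ .
\]
Dividing by $M$ we get $\K_i^2\leq C/\eta$, that is $\psi^2\leq C\eta$. This proves the claim.
\end{proof}

Our cut-off function will be the distance to a second solution. Let $S=S_{c,\e}$, and let $S'$ be the graph of $u_{c',\e}-\delta$, where $c',\delta>0$. For $x\in S$ and $y\in S'\cap I^+(x)$ put
\[
Z=1+\pr{x,y}=1-\cos\rho,\qquad\psi=-\pr{y,\nu(x)}>0 .
\]
These pairs lie in a fixed compact set, by Lemma \ref{lm:pairs}. Gradients are taken in $x$, so $\psi^2=|\nabla Z|^2+\sin^2\rho$. The next lemma requires no bound on the curvature of $S'$.

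\begin{lemma}\label{lm:twopoint}
Let $q$ be smooth near $x\in S$ and let $\beta>0$. If $q+\beta\log Z$ has a local maximum at $(x,y)$, then at that pair $\nabla q=-\beta\nabla Z/Z$ and
\[
0\geq Lq-\frac1\beta|\nabla q|_F^2+2\beta\F-\beta C_0\frac{\psi}{Z}\ .
\]
\end{lemma}
\begin{proof}
The derivative in $y$ vanishes, so $T_yS'=\mathrm{Span}(x,y)^\perp$ and $x=\cos\rho\,y-\sin\rho\,\nu'$. The plane $\mathrm{Span}(x,y)$ is negative definite. Hence the orthogonal projection $P:T_xS\to T_yS'$ does not decrease lengths. Write $P=O|P|$, with $O$ an isometry and $|P|\geq\mathrm{Id}$ symmetric. The orthonormal vectors $Y_i=Oe_i$ satisfy $\pr{e_i,Y_i}=\pr{|P|e_i,e_i}\geq1$.

Move $x$ and $y$ along the geodesics of $S$ and $S'$ with velocities $e_i$ and $Y_i$. The first derivative of $Z$ is $Z_i$, and the second is
\[
Z''_i=-2\cos\rho-\psi\K_i+2\pr{e_i,Y_i}+\sin\rho\;h'(Y_i,Y_i).
\]
The matrix $A$ of $h'+\e g'$ in the basis $(Y_i)$ has $\mathrm{tr}A\geq|A|$. Therefore $\sum F_iA_{ii}\geq M\,\mathrm{tr}A-|\mu||A|\geq0$. Using $\sin\rho\leq\psi$ and \eqref{eq:F}, we obtain $\sum F_iZ_i''\geq2Z\F-C_0\psi$. It remains to sum the inequalities $q_{ii}+\beta Z_i''/Z-q_i^2/\beta\leq0$ with weights $F_i$.
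\end{proof}

For $c>0$, we call a point $(\omega,u_c(\omega))$ of $S_c$ \emph{free} if $u_c(\omega)<u_0(\omega)$.

\begin{prop}\label{prop:free}
A free point $(\omega,u_c(\omega))$ lies in $D(\Lambda)$. Over a neighbourhood of $\omega$, the normals and the principal curvatures of $S_{s,\e}$ are uniformly bounded for $(s,\e)$ close to $(c,0)$.
\end{prop}
\begin{proof}
By continuity there are $c',\delta>0$ such that $u_{c',\e}>u_{s,\e}+3\delta$ near $\omega$, for $(s,\e)$ close to $(c,0)$. Let $S=S_{s,\e}$.

\emph{Step 1: distance from $\partial D(\Lambda)$.} Let $S'$ be the graph of $u_{c',\e}-\delta$. Fix $\lambda\in\Lambda$ and put $\ell=-\pr{x,\lambda}>0$. Choose $\beta\geq2$ with $s\sqrt\beta\geq3C_0$. We claim that $Z^\beta\leq C\ell$.

At a maximum of $Z^\beta/\ell$ we apply Lemma \ref{lm:twopoint} to $q=-\log\ell$. Put $m=|\nabla q|=\beta|\nabla Z|/Z$. Since $|\nabla\ell|^2=\ell^2+\pr{\nu,\lambda}^2$, formula \eqref{eq:L} gives $Lq\geq|\nabla q|_F^2-\F-C_0m$. Also $\beta\psi/Z\leq m+\beta\sin\rho/Z$. Hence
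\[
0\geq\tfrac12F_1m^2+\beta\F-2C_0m-C_0\beta\sin\rho/Z .
\]
By \eqref{eq:F}, the first two terms add up to at least $s\sqrt\beta\,m\geq3C_0m$. So $m\leq\beta\sin\rho/Z$, which means that $|\nabla Z|\leq\sin\rho$ and $\psi\leq\sqrt2\sin\rho$.

The unit time-like vector $T=(y-\cos\rho\,x)/\sin\rho$ therefore has $|\pr{T,\nu}|\leq\sqrt2$. Its Euclidean norm is at most $C/\sin\rho$, so the same holds for $\nu$ and for the $e_i$. The coordinates of $\lambda$ in the basis $(e_i,x,\nu)$ are at most $|\nabla\ell|=m\ell$ in absolute value, and $\lambda$ has Euclidean norm $\sqrt2$. Thus $1\leq Cm\ell/\sin\rho\leq C\beta\ell/Z$. As $Z\leq2$, the claim follows.

Where $u_{s,\e}\leq u_{c',\e}-2\delta$, take $y$ vertically above $x$. By \eqref{eq:prod}, $Z\geq1-\cos\delta$, so $\ell$ is bounded below uniformly in $\lambda$. This part of $S$ thus lies in a fixed compact subset of $D(\Lambda)$, and $\nu$ is bounded on it by Lemma \ref{lm:gradient}. Passing to the limit, the free point lies in $D(\Lambda)$.

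\emph{Step 2: curvature.} Now let $S'$ be the graph of $u_{c',\e}-2\delta$. By Step 1, $\psi$ is bounded on all pairs. Fix $\beta\geq3+s^2$ and consider a maximum of $Z^\beta\K_1$. We show that $Z\K_1\leq C$ there. We may assume $\K_1>1$ and apply Lemma \ref{lm:twopoint} to $q=\log h_{11}$. If $\K_1\leq3|\nabla q|$, then $Z\K_1\leq3\beta\psi$ and we are done. So let $\K_1>3|\nabla q|$.

The differentiated equation $M\sum h_{ii1}=\sum\mu_ih_{ii1}$ implies $(\sum h_{ii1})^2\leq\sum h_{ii1}^2$. Therefore
\[
-D^2F(\nabla_1h,\nabla_1h)=|\nabla_1h|^2-(\nabla_1H)^2\geq2\sum_{j\geq2}h_{11j}^2 .
\]
With \eqref{eq:simons}, \eqref{eq:F} and $\K_1\leq\F$, this gives
\[
Lq\geq2\K_1\sum_{j\geq2}q_j^2+\sum F_j\K_j^2-|\nabla q|_F^2-(1+s^2)\F .
\]
The first two terms add up to at least $\frac43|\nabla q|_F^2$. Indeed, if $\K_n<-\K_1/2$, then $F_n\K_n^2\geq\frac94F_n|\nabla q|^2$. Otherwise $F_j=F_1+\K_1-\K_j\leq F_1+\frac32\K_1$, so that
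\[
\tfrac43|\nabla q|_F^2\leq\tfrac43F_1|\nabla q|^2+2\K_1\sum_{j\geq2}q_j^2\leq F_1\K_1^2+2\K_1\sum_{j\geq2}q_j^2 .
\]
Hence $Lq\geq\frac13|\nabla q|_F^2-(1+s^2)\F$, and Lemma \ref{lm:twopoint} yields $\K_1\leq\F\leq\beta C_0\psi/Z$.

So $Z^\beta\K_1\leq C$ on all pairs. Near $\omega$ there are pairs with $Z\geq1-\cos\delta$, so $\K_1$ is bounded. Since $M>0$, all the $\K_i$ are bounded.
\end{proof}

\section{The constant scalar curvature foliation}\label{sec:scalar}

\begin{teo}\label{thm:scalar}
Let $\Lambda$ be an admissible sphere and let $c>0$.
\begin{enumerate}[(i)]
\item The set $\Sigma_c=S_c\cap D(\Lambda)$ is a smooth space-like hypersurface, possibly empty, with $H>0$ and scalar curvature $-n(n-1)-c^2$.
\item The $\Sigma_c$ foliate $\{u_-<t<u_0\}$: each point of this set lies on exactly one of them, and they depend continuously on $c$ in $C^\infty_{loc}$.
\item The remainder $S_c\setminus\Sigma_c=S_0\setminus D(\Lambda)$ does not depend on $c$. It is the union of the light-like pieces described in Proposition \ref{prop:null}.
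\item A space-like entire graph spanning $\Lambda$, with $H>0$ and scalar curvature $-n(n-1)-c^2$, exists if and only if \eqref{eq:crit} holds. It is then equal to $S_c$.
\end{enumerate}
\end{teo}

The main point is that every point of $\Sigma_c$ is free. This will follow from two lower bounds for the lapse.

\begin{lemma}\label{lm:dense}
Free points are dense in $\Sigma_c$.
\end{lemma}
\begin{proof}
Fix a point of $\Sigma_c$ and a point $p\in D(\Lambda)$ slightly below it. Let $U$ be a small ball around its projection. For $\gamma,\e$ small and $|s-c|\leq\gamma$, the part of $S_{s,\e}$ over $U$ lies in a fixed compact subset of $D(\Lambda)\cap I^+(p)$. By Lemma \ref{lm:gradient}, its metric is uniformly equivalent to the spherical one, $|\nabla\pr{x,p}|$ is bounded, and $\psi=\pr{\nu,p}$ lies between two positive constants.

Let $\chi\not\equiv0$ be a cut-off function in $U$. We test $\Delta\pr{x,p}=n\pr{x,p}+\psi(M-n\e)$ against a larger cut-off, and obtain $\int_{\mathrm{supp}\chi}M\leq C$.

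By the Codazzi equation the tensor $(M-\e)g-h$ is divergence-free, so $L$ is in divergence form. Test the formula \eqref{eq:L} for $L\psi$ against $\chi^2$. Since $|\psi_i|\leq C|\K_i|$, we get
\[
\int\chi^2\sum F_i\K_i^2\leq C+C\Big(\int\chi^2\sum F_i\K_i^2\Big)^{1/2}\Big(\int|\nabla\chi|_F^2\Big)^{1/2},
\]
so the left-hand side is bounded. Finally, testing $\Lin N=-s$ against $\chi^2/N$ gives
\[
s\int\frac{\chi^2}{N}\leq\int\chi^2\sum F_i(1+\K_i^2)+\int|\nabla\chi|_F^2\leq C .
\]
By the Cauchy--Schwarz inequality, $\int\chi^2N\geq1/C$. Integrate \eqref{eq:lapse} over $s\in[c-\gamma,c]$ and let $\e\to0$. We find $\int_U\chi^2(u_{c-\gamma}-u_c)>0$, so there is a free point over $U$.
\end{proof}

\begin{lemma}\label{lm:hopf}
Let $p\in D(\Lambda)$ lie strictly below $S_c$, and suppose that all points of $S_c\cap I^+(p)$ are free. If $(\omega,u_c(\omega))\in J^+(p)$, then $s\mapsto u_s(\omega)$ is strictly decreasing near $c$.
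\end{lemma}
\begin{proof}
By \eqref{eq:order}, the cap $S_c\cap J^+(p)$ is a compact subset of $D(\Lambda)$. The other points of $S_c\cup\Lambda$ are not causally related to $p$. On $S_{s,\e}$ put
\[
\eta=1+\pr{x,p},\qquad\psi=\pr{\nu,p},\qquad\mathcal A=\{\eta\geq-r\}.
\]
By \eqref{eq:prod}, if $r>0$ is small and $(s,\e)$ is close to $(c,0)$, then $\mathcal A$ is compact and lies in a small neighbourhood of the cap. So $\nu$ is uniformly bounded on $\mathcal A$.

Along the future light cone of $p$, the projection of $p$ to the tangent space of $AdS_{n+1}$ is a non-zero past-directed null vector. Hence we can fix $r$ and $a>0$ so that $\psi\geq a$ and $|\nabla\eta|\geq a$ on the annulus $\{|\eta|\leq r\}$. On $\{\eta\geq r\}$ the principal curvatures are uniformly bounded for $(s,\e)$ close to $(c,0)$, by Proposition \ref{prop:free} and compactness.

Let $\Phi=\eta+\alpha\psi$, with $0<\alpha\leq1/2$ and $\alpha|\psi|\leq r/4$ on $\mathcal A$. On the annulus,
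\[
\Phi_i=(1+\alpha\K_i)\eta_i,\qquad L\Phi\geq\alpha a\sum F_j\K_j^2-C_1M,
\]
with $C_1$ independent of $\alpha$. We claim that, for $\alpha$ small and then $K$ large,
\begin{equation}\label{eq:claim}
\frac{\alpha a}{2}\sum F_j\K_j^2+K|\nabla\Phi|_F^2\geq(C_1+n)M .
\end{equation}
Choose $i$ with $\eta_i^2\geq a^2/n$. There are three cases.
\begin{itemize}
\item If $\K_i\leq-1/(2\alpha)$, then $F_i\geq M$, and the first term is at least $aM/(8\alpha)$. This fixes $\alpha$.
\item If $\K_i>-1/(2\alpha)$ and $\mu_i\leq M/2$, then $F_i(1+\alpha\K_i)^2\geq M/8$.
\item If $\mu_i>M/2$, then $1+\alpha\K_i\geq\alpha M/2$, and \eqref{eq:F} gives $F_i(1+\alpha\K_i)^2\geq s^2\alpha^2M/8$.
\end{itemize}
In the last two cases \eqref{eq:claim} holds for large $K$.

Take also $K\geq\max(1,2/(\alpha a))$, and put $G=e^{K\Phi}-e^{-3Kr/4}$. By \eqref{eq:claim}, $\Lin G\geq0$ on the annulus. On $\{\eta\geq r\}$, formula \eqref{eq:L} gives $\Lin G\geq-C_2$. Moreover $G\leq0$ on $\partial\mathcal A$. Since $\Lin N=-s$ and $N>0$, the maximum principle gives $N\geq sG/C_2$ on $\mathcal A$.

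So $N$ has a uniform positive lower bound on $\{\eta\geq-r/4\}$. This set contains the point over $\omega$ when $(s,\e)$ is close to $(c,0)$. We conclude by integrating \eqref{eq:lapse} and letting $\e\to0$.
\end{proof}

\subsection*{The light-like part}
The graph of $u_-$ is covered by the light-like hyperplanes $P_\lambda=\{t=\phi(\theta)-d(\omega,\theta)\}$, where $\lambda=(\theta,\phi(\theta))\in\Lambda$. Fix $\lambda$. After a rotation and a time translation, $\theta=(0,\dots,0,1)$ and $\phi(\theta)=\pi/2$. Then $P_\lambda$ consists of the points $y+V\lambda$, with $V\in\R$ and $y$ in the hyperboloid $\h^{n-1}$ of $\R^{n-1,1}=\{X_n=X_{n+2}=0\}$.

For $e\in S^{n-2}$ put $\hat e=(e,1)\in\R^{n-1,1}$. Apart from its two vertices, the points at infinity of $P_\lambda$ are the $\hat e+V\lambda$. Such a point lies in $\Lambda$ exactly when $V\geq b(e):=\cot l_\theta(e)$. The function $b$ is lower semicontinuous and bounded below, and may take the value $+\infty$.

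Let $de$ be the round probability measure and let $k(y,e)=(-\pr{y,\hat e})^{1-n}$. This kernel solves $\Delta w=(n-1)w$ on $\h^{n-1}$, which is the equation of the mean surfaces of \cite{BF}. By $SO_0(n-1,1)$-equivariance,
\begin{equation}\label{eq:poisson}
\int k(y,e)\,\hat e\,de=y .
\end{equation}
In particular $k(y,e)\,de/y_{n+1}$ is a probability measure. It concentrates at $e_0$ as $y$ tends to $e_0$.

\begin{prop}\label{prop:null}
Let $W(y)=\int k(y,e)b(e)\,de\in(-\infty,+\infty]$. Then
\[
S_0\cap P_\lambda=\{y+V\lambda\ |\ V\geq W(y)\}.
\]
In particular, this set is empty if and only if $\int de/l_\theta(e)=+\infty$.
\end{prop}
\begin{proof}
The set $S_0\cap P_\lambda$ is closed, and contains the ray from any of its points to $\lambda$. It is therefore of the form $\{V\geq w_0(y)\}$, with $w_0$ lower semicontinuous. Its limit points at infinity lie in $\Lambda$, which does not contain the past vertex of $P_\lambda$. So $w_0>-\infty$ and
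\begin{equation}\label{eq:liminf}
\liminf_{y\to e}w_0(y)/y_{n+1}\geq b(e).
\end{equation}

\emph{Step 1: if a smooth $w$ touches $w_0$ from below at $y_0$, then $\Delta w\leq(n-1)w$ at $y_0$.} Suppose not. We may assume that $y_0$ is the only contact point. Extend $w$ homogeneously of degree one in $\R^{n-1,1}$, and independently of $X_n,X_{n+2}$. Near $x_0=y_0+w(y_0)\lambda$ put $\tau=w-X_n$ and $\ell=-\pr{X,\lambda}$.

For $\delta>0$, let $x_\delta$ minimise $\ell-\delta e^\tau$ on a small closed neighbourhood of $x_0$ in $S_0$. At $x_\delta$ we have $0\leq\ell\leq\delta(e^\tau-1)$. So every limit point of $x_\delta$ as $\delta\to0$ lies in $S_0\cap P_\lambda\cap\{\tau\geq0\}$. Hence $x_\delta\to x_0$ and $\ell(x_\delta)=o(\delta)$.

The ambient gradient of $\ell$ is $-\lambda+\ell X$, and $d\tau(\lambda)=-1$. The gradient of $\ell-\delta e^\tau$ at $x_\delta$ thus has squared norm $-2\delta+o(\delta)$, and it is past-directed. So the level set through $x_\delta$ is space-like and touches $S_0$ from the past. Its second fundamental form is a positive multiple of
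\[
A=d\tau\otimes d\tau+D^2w+o(1)\,g .
\]
Its tangent space is the orthogonal sum of $\Pi=\ker d\ell\cap\ker d\tau$ and of a line spanned by a vector $\zeta$ with $d\tau(\zeta)=1$.

As $\delta\to0$, the form $A|_\Pi$ tends to $\nabla^2w-wg_{\h}$, which has positive trace. Also $\zeta\to-\lambda$, so $|\zeta|^2\to0$, $A(\zeta,\zeta)\to1$ and $A(\zeta,\cdot)|_\Pi\to0$. Therefore $\mathrm{tr}A\to+\infty$ and
\[
\sigma_2(A)=\sigma_2(A|_\Pi)+\frac{A(\zeta,\zeta)\,\mathrm{tr}A|_\Pi-\big|A(\zeta,\cdot)|_\Pi\big|^2}{|\zeta|^2}\longrightarrow+\infty .
\]
So $H>|\K|$ on the level set, which is impossible because $S_0$ is a supersolution.

\emph{Step 2: $w_0\geq W$.} Let $b'\leq b$ be continuous and put $W'=\int kb'\,de$. If $w_0<W'$ somewhere, then by \eqref{eq:liminf} the function $(w_0-W')/(1+y_{n+1})$ attains a negative minimum $-a$. The function $w=W'-a(1+y_{n+1})$ touches $w_0$ from below and has $\Delta w-(n-1)w=a(n-1)>0$, against Step 1. Monotone convergence now gives $w_0\geq W$.

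\emph{Step 3: $w_0\leq W$.} We may assume that $b$ is integrable. Then $W$ is smooth, and $\mathcal T=\{y+W(y)\lambda\}$ is a space-like submanifold of codimension two. Its second fundamental form $(\nabla^2W-Wg_\h)\lambda$ is traceless.

By \eqref{eq:poisson}, every $x=(\omega,t)\in\mathcal T$ is an integral, with positive weights, of vectors representing points of $\Lambda$. Such vectors have non-positive products with each other, so $\pr{x,\lambda'}\leq0$ for all $\lambda'\in\Lambda$. This means that, for each $\theta'$, we have $|t-\phi(\theta')-2\pi j|\leq d(\omega,\theta')$ for some integer $j$. This integer is locally constant in $\theta'$ and vanishes at $\theta$. Hence $t\geq u_-(\omega)$.

Define $v(\tilde\omega)=\inf\{t+d(\omega,\tilde\omega)\ |\ (\omega,t)\in\mathcal T\}$. This function is $1$-Lipschitz, $v\geq\phi$ on the equator, and its graph contains $\mathcal T$. We claim that it is a supersolution of $f_{0,0}=0$. At a point off $\mathcal T$, the graph contains a past-directed light-like segment, so it cannot be touched from the past. A hypersurface touching it from the past at $x\in\mathcal T$ has $\mathrm{tr}(h|_{T_x\mathcal T})\leq0$. This forces $H\leq\K_1\leq|\K|$, as claimed.

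By Proposition \ref{prop:comparison}, $u_0\leq v$. Since $S_0$ lies above $P_\lambda$, it contains $\mathcal T$.

The last assertion holds because $\cot l-1/l$ is bounded on $(0,\mathrm{osc}\,\phi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Near a free point, Proposition \ref{prop:free} and \eqref{eq:F} make the concave equations $f_{s,\e}=0$ uniformly elliptic. By the Evans--Krylov and Schauder estimates, $u_{s,\e}\to u_c$ smoothly there as $(s,\e)\to(c,0)$. So near its free points $S_c$ is a smooth space-like solution, continuous in $c$.

Suppose that a point of $\Sigma_c$, over $\omega_*$, is not free. By Lemma \ref{lm:dense} there is a free point over some $\omega$ arbitrarily close to $\omega_*$. Let $\tau$ be the minimum of
\[
\tilde\omega\longmapsto u_c(\omega)-u_c(\tilde\omega)+d(\omega,\tilde\omega)
\]
on the compact set $\{u_c=u_0\}\subset\overline{S^n_+}$. We have $\tau>0$, because $S_c$ is space-like near the free point, and $\tau\leq2d(\omega,\omega_*)$. So $p=(\omega,u_c(\omega)-\tau)$ lies in $D(\Lambda)$ if $\omega$ is close enough to $\omega_*$.

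By construction, all points of $S_c\cap I^+(p)$ are free, while some point of $S_c\cap J^+(p)$ is not. At that point Lemma \ref{lm:hopf} gives $u_c<u_s\leq u_0$ for $s$ slightly less than $c$. This contradiction proves (i).

By Proposition \ref{prop:free} and \eqref{eq:order}, $u_c(\omega)=u_-(\omega)$ if and only if $u_0(\omega)=u_-(\omega)$. This is (iii).

For fixed $\omega$, the value $u_c(\omega)$ moves continuously from $u_0(\omega)$ to $u_-(\omega)$ as $c$ goes from $0$ to $+\infty$. The limit at infinity is found as in Theorem \ref{thm:weak}, since $f_{c,0}\to-\infty$. By Lemma \ref{lm:hopf}, the value decreases strictly as long as it exceeds $u_-(\omega)$. This gives (ii).

Finally, a hypersurface as in (iv) is a weak solution contained in $D(\Lambda)$, so it equals $S_c$. By (i), it exists if and only if $S_c=\Sigma_c$. By (iii) and Proposition \ref{prop:null}, this is condition \eqref{eq:crit}.
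\end{proof}

\section{Higher order mean curvatures}\label{sec:counter}

The equation $\sigma_k=c>0$ is elliptic in the G\aa rding cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, whose elements have at least $k$ positive entries. Its weak solutions are by definition those of $f=0$, for the curvature function
\[
f(\K)=\max\{s\ |\ \K-(s,\dots,s)\in\Gamma_k\cap\{\sigma_k\geq c\}\}.
\]
The following example is a global version of the singular solutions of Pogorelov and Urbas \cite{Urb}.

\begin{teo}\label{thm:counter}
Let $3\leq k\leq n$. There are an acausal sphere $\Lambda$ and $c_0>0$ such that the weak solutions of $\sigma_k=c$ spanning $\Lambda$, for $0<c\leq c_0$, all contain the same totally geodesic $\h^{n-k+1}$. Along it they are not $C^{1,\beta}$ for any $\beta>1-2/k$.
\end{teo}
\begin{proof}
Put $\xi=(X_1,\dots,X_n)$. For a convex function $G$, consider the hypersurface $X_{n+2}=G(\xi)$ in $\{|t|<\pi/2\}$, and let $m=\xi\cdot DG-G$. The Hessian in $AdS_{n+1}$ of a function $w$ on $\R^{n,2}$ is $D^2w+dw(X)\pr{\cdot,\cdot}$. It follows that the hypersurface is space-like where $|DG|^2+m^2<1$, with
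\[
h=\frac{m\,g+D^2G(d\xi,d\xi)}{\sqrt{1-|DG|^2-m^2}}\ .
\]
Since $g\leq|d\xi|^2$, if $m\geq0$ then $\K_i$ is at least $m$ plus the $i$-th eigenvalue of $D^2G$.

Let $r=|(X_1,\dots,X_{k-1})|$ and $\alpha=1-2/k>0$. Define $\gamma$ by $\gamma(0)=0$ and $\gamma'(r)=(r^2/(1+r^2))^{\alpha/2}$. For small $\delta>0$ consider
\[
G_-=\delta\gamma(r),\qquad G_+=\delta r .
\]
For $G_-$, the function $m=\delta\alpha\int_0^r\gamma'(s)(1+s^2)^{-1}ds$ is increasing and at most $2\delta$. For $G_+$, it vanishes. So both define entire graphs, and both span the acausal sphere $\Lambda$ given by $\sin\phi(\theta)=\delta|(\theta_1,\dots,\theta_{k-1})|$. Both contain the axis $\{r=X_{n+2}=0\}\cong\h^{n-k+1}$.

Every point of the graph of $G_+$ lies in an open piece of a totally geodesic space-like submanifold of dimension at least $n-k+1$ contained in the graph. A hypersurface touching it from the past has therefore at most $k-1$ positive principal curvatures. So this graph is a supersolution for every $c>0$.

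Off the axis, the graph of $G_-$ has positive principal curvatures. For $r\leq1$,
\[
\sigma_k\geq m\,(\delta\gamma'')(\delta\gamma'/r)^{k-2}\geq C^{-1}r^{\alpha+1+(k-1)(\alpha-1)}=C^{-1},
\]
and for $r\geq1$ we have $\sigma_k\geq m(1)^k$. On the axis no smooth hypersurface touches it from the future, because $\gamma\sim r^{1+\alpha}/(1+\alpha)$ and $\alpha<1$. So it is a subsolution for $c\leq c_0$, for some $c_0>0$.

By Proposition \ref{prop:comparison}, the weak solution lies between the two graphs. It therefore contains the axis, and grows at least like $r^{1+\alpha}$ away from it.
\end{proof}

\section{Applications}\label{sec:app}

\begin{cor}
Let $D(\Lambda)/G$ be a maximal globally hyperbolic, spatially compact Anti-de Sitter spacetime, with $\Lambda$ acausal. For each $R<-n(n-1)$ it has exactly two space-like Cauchy hypersurfaces of scalar curvature $R$. As $R$ varies, they foliate two disjoint open sets which cover the complement of the convex core.
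\end{cor}
\begin{proof}
Space-like Cauchy hypersurfaces correspond to $G$-invariant space-like entire graphs spanning $\Lambda$. We apply Theorem \ref{thm:scalar} with both time orientations; invariance follows from uniqueness. The two foliated sets are separated by the maximal hypersurface. A point of $D(\Lambda)$ in the past of the convex hull lies strictly below a space-like hyperplane whose boundary is below $\Lambda$. This hyperplane lies below $S_0$, by Proposition \ref{prop:comparison}. The future side is symmetric.
\end{proof}

Now let $n=2$. A space-like surface $S$ has left and right projections $\Pi_{l},\Pi_r:S\to\h^2$. Up to isometry their differentials are $\mathrm{Id}\pm JB$, where $J$ is the complex structure. We use three facts from \cite[Sections 2, 4 and 6]{Tam}, which build on \cite{BoSc}.
\begin{itemize}
\item A complete flat CMC surface is bounded by four light-like segments.
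\item A limit of isometric images of a quasi-circle is a quasi-circle or the boundary of a light-like plane.
\item Suppose that $S$ is negatively curved, spans the graph of a quasi-symmetric homeomorphism, and has a smooth convex equidistant surface. Then $\Pi_r\circ\Pi_l^{-1}$ is a diffeomorphism extending that homeomorphism.
\end{itemize}

\begin{prop}\label{prop:qc}
Let $n=2$, let $f$ be as in Theorem \ref{thm:smooth}, and let $\Lambda$ be the graph of a quasi-symmetric homeomorphism. Then each leaf $S$ is uniformly negatively curved, and $\Pi_r\circ\Pi_l^{-1}$ is a quasi-conformal extension of the homeomorphism.
\end{prop}
\begin{proof}
On $\{f=c\}$, $\K_2$ is a smooth decreasing function of $\K_1$. Put $\K_1^*=\sup_S\K_1$ and $\K_2^*=\inf_S\K_2$. We claim that $1+\K_1^*\K_2^*>0$.

Suppose not. A sequence of isometric images of $S$ converges to a complete solution $S_\infty$ on which $\K_1^*$ is attained, at a point which is not umbilical. Near it, the Codazzi equation and the differentiated equation give $|\nabla h|\leq C|\nabla\K_1|$. So \eqref{eq:simons} yields
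\[
L\K_1\geq-C|\nabla\K_1|+Q\geq-C|\nabla\K_1|-C(\K_1^*-\K_1).
\]
By the strong maximum principle, $\K_1$ and $\K_2$ are constant on $S_\infty$. Then $Q\leq0$, which forces $1+\K_1\K_2=0$. So $S_\infty$ is a complete flat CMC surface, and the first two facts give a contradiction.

Thus $\arctan\K_1^*-\arctan\K_2^*<\pi/2$. The curvature $-1-\K_1\K_2$ is therefore uniformly negative. The normal flow shifts all the angles $\arctan\K_i$ by the same amount, so some equidistant surface has all of them in a compact subset of $(0,\pi/2)$, and is smooth and convex. The third fact gives the extension. It is quasi-conformal because $\mathrm{Id}\pm JB$ is bounded and its determinant $1+\K_1\K_2$ is bounded away from zero.
\end{proof}

\end{document}
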